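\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{{\rm d}}
\newcommand{\II}{{\rm II}}

\begin{document}

\title{Analytic Embedding of the Maximally Extended\\ Reissner--Nordstr\"om Spacetime\\ in Seven-Dimensional Flat Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an isometric embedding of the whole maximal analytic extension of the Reissner--Nordstr\"om spacetime in a real flat space of signature $(2,5)$. It is given by quadratures and exists for both non-extremal and extremal black holes. The surface is analytic, closed and free of self-intersections. The best earlier embedding of the extension uses nine coordinates, is finitely differentiable and excludes the extremal case. Our surface is spherically symmetric but is not symmetric under shifts of time. For non-extremal black holes we prove that this cannot be avoided: an embedding of the extension with that symmetry is never analytic and needs at least eight dimensions.
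\end{abstract}

\section{Introduction}\label{s1}

An isometric immersion of a spacetime $(M,g)$ in a flat space $\R^{n_+,n_-}$, with $n_+$ timelike and $n_-$ spacelike directions, is a solution of
\begin{gather}\label{ind}
\eta_{ab}\,\partial_\mu y^a\,\partial_\nu y^b=g_{\mu\nu}.
\end{gather}
It is an embedding if it is a homeomorphism onto its image. General theorems provide global embeddings \cite{clarke,greene}, but in dozens of dimensions and without explicit formulas. For a particular spacetime one can do much better. The model example is the six-dimensional surface of Fronsdal \cite{frons}, which is analytic and contains the entire Kruskal extension of the Schwarzschild metric.

We look for an analogue of this surface for the Reissner--Nordstr\"om (RN) metric
\begin{gather}\label{rn}
\dd s^2=F\,\dd t^2-\frac{\dd r^2}{F}-r^2\big(\dd\theta^2+\sin^2\theta\,\dd\varphi^2\big),\qquad
F=1-\frac{2m}{r}+\frac{q^2}{r^2}.
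\end{gather}
For $0<q<m$ there are two horizons $r_\pm=m\pm\sqrt{m^2-q^2}$, with signed surface gravities
\begin{gather}\label{kap}
\kappa_\pm=\frac{F'(r_\pm)}{2}=\pm\frac{r_+-r_-}{2r_\pm^2},\qquad 0<\kappa_+<|\kappa_-|.
\end{gather}
For $q=m$ there is one degenerate horizon. Throughout, $M=\Sigma\times S^2$ denotes the standard simply connected maximal extension \cite{graves,carter}. For $q<m$ it is an infinite chain of Kruskal charts, centred alternately on $r_+$ and $r_-$. For $q=m$ it is an infinite chain of alternately ingoing and outgoing Eddington--Finkelstein charts.

Even a local embedding of \eqref{rn} needs six dimensions \cite{pandey}. Paston and Sheykin \cite{ps} found three six-dimensional embeddings that are analytic for all $r>0$, but each covers a single Eddington--Finkelstein chart. Eberlein and Pope \cite{ep} recently covered all of $M$ for $q<m$ using nine coordinates. They left open whether the dimension can be lowered and how to treat $q=m$. The following result answers both questions.

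\medskip\noindent{\bf Theorem 1.} {\it For all $0<q\le m$, formulas \eqref{Y}, \eqref{emb} below define a proper, real-analytic, ${\rm SO}(3)$-symmetric isometric embedding of the whole of $M$ in $\R^{2,5}$.}

\medskip
The other charges need no new construction. For $q=0$ there is the Fronsdal surface, and for $q>m$ the embeddings of \cite{ps} already cover the whole spacetime.

The embeddings of \cite{ps,ep} are built so that shifts of $t$ act by linear or affine maps of the ambient space. We give up this property, and the second result shows that this is necessary. Let $\phi_\tau$ be the flow of the Killing field $\partial_t$ on $M$. We call an immersion {\it $t$-symmetric} if $y\circ\phi_\tau=\Gamma_\tau\circ y$ for a one-parameter group $\Gamma_\tau$ of ambient motions.

\medskip\noindent{\bf Theorem 2.} {\it Let $0<q<m$, and let $y$ be a $t$-symmetric isometric immersion of $M$, of class $C^3$, in a flat space of dimension $N$ and any signature. Then $y$ is not real-analytic, and $N\ge8$. If $q^2<\frac{\sqrt3}{2}m^2$, then $N\ge9$.}

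\medskip
The number of timelike directions in Theorem~1 is the least possible. The total dimension is within one of the local lower bound. We do not decide whether $M$ has a six-dimensional embedding that is not $t$-symmetric.

Section~\ref{s2} reviews the earlier embeddings. Section~\ref{s3} gives the new one and proves Theorem~1. Section~\ref{s4} shows that two timelike directions are needed and proves Theorem~2.

\section{Known embeddings of the RN metric}\label{s2}

The first embeddings are due to Rosen \cite{rosen1,rosen2}. They are six-dimensional, and shifts of $t$ act on them as rotations or boosts. A rotation confines the surface to one side of a horizon. A boost can be adjusted to one of the two surface gravities, but not to both.

Adding dimensions did not at first remove this difficulty. The eight-dimensional surface of Plazowski \cite{plaz} goes to infinity at both horizons, and the nine-dimensional one of Ferraris and Francaviglia \cite{ff} does so at the inner horizon. Deser and Levin \cite{dl} embedded one Kruskal chart, $r>r_-$, in seven dimensions.

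Paston and Sheykin \cite{ps}, using their classification of symmetric surfaces \cite{ps0}, combined a rotation, a boost or a null rotation with a translation. The resulting spiral, exponential and cubic embeddings in $\R^{2,4}$ cross both horizons. They contain one region of each of the three types $r>r_+$, $r_-<r<r_+$ and $r<r_-$. The remaining horizons of these regions, including the bifurcation spheres, lie at infinity. Other nonrotating black holes were treated in the same way in \cite{ps2}. The recent twelve-dimensional Kerr embedding of Markov and Sheykin \cite{ms} also crosses both horizons without covering the maximal extension.

The work closest to ours is that of Eberlein and Pope \cite{ep}. They use two boost planes, one for each surface gravity, together with two functions of $r$ and the three usual spherical components. The boost coordinates adapted to one horizon are multiplied by a power that vanishes at the other, and the exponent determines a finite order of differentiability. To separate the infinitely many regions, the four boost coordinates are allowed to be complex and $r_-^2/r_+^2$ is assumed irrational.

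Our construction uses a different ingredient. Flat Lorentzian surfaces in ${\rm SL}(2,\R)$ can be written as products of two curves. This is due to Dajczer and Nomizu \cite{dn}, following Bianchi's description of flat surfaces in $S^3$, and was developed in \cite{lmp}. We multiply such a surface by $\sqrt{|F|}$ and let the two curves escape to infinity at the horizons, at rates that compensate the zeros of $F$. The curves contain a free function, which can be adjusted to all the horizons at once. As a by-product we get a single analytic chart on $\Sigma$. A different global chart was given by Kl\"osch and Strobl \cite{ks}.

\section{New embedding of the maximal extension}\label{s3}

\subsection{The embedding function}\label{s31}

Put
\begin{gather}\label{S}
k=\frac{2m^2}{q^3},\qquad S(r)=\sqrt{\frac{F'^2}{4}+k^2(1-F)},\qquad \rho(r)=\int\frac{S}{F}\,\dd r.
\end{gather}
In terms of $z=2mr/q^2$,
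\begin{gather*}
S^2=\frac{16m^6}{q^8z^6}\big[(z-2)^2+z^4(z-1)\big].
\end{gather*}
The bracket is positive for $z>1$. It is also positive for $0<z\le1$, where $(z-2)^2\ge1>z^4(1-z)$. Hence $S$ is positive and analytic for all $r>0$. The integral of $S/F$ diverges at the zeros of $F$, at $r=0$ (where $S/F\sim1/r$) and at infinity (where $S/F\sim k\sqrt{2m/r}$). So $\rho$ maps each interval of constant sign of $F$ diffeomorphically onto $\R$.

Let $w(x)$ be a periodic analytic function on $\R$ whose zeros are exactly the integers, and suppose that
\begin{gather}\label{adm}
\mu=-\frac{w'}{2},\qquad \sigma=\mu^2+w\mu'\qquad\text{satisfy}\qquad |\mu|<1,\quad|\sigma|<1.
\end{gather}
Such functions are specified in Sections~\ref{s33} and~\ref{s34}, along with the constants of integration. Define
\begin{gather*}
A(x)=\int\frac{1+\sigma}{w}\,\dd x,\qquad B(x)=\int\frac{1-\sigma}{w}\,\dd x.
\end{gather*}
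Each maps every interval $(n,n+1)$, $n\in\mathbb Z$, diffeomorphically onto $\R$.

The integer lines cut the plane $(u,v)$ into open unit squares, which we call blocks. To each block that we use we assign an interval of constant sign of $F$, with $\sgn F=\sgn\big(w(u)w(v)\big)$. On that block we define $r$ and $t$ by
\begin{gather}\label{coord}
2\rho(r)=A(u)+A(v),\qquad 2kt=B(u)-B(v).
\end{gather}
This is an analytic diffeomorphism of the block onto the full $(t,r)$ region. To see this, take $A(u)$ and $A(v)$ as coordinates. The derivative $\dd B/\dd A=(1-\sigma)/(1+\sigma)$ is bounded below by a positive constant. So along each line $A(u)+A(v)={\rm const}$ the function $t$ runs over $\R$ with nonzero derivative.

Let the subscripts 1 and 2 denote evaluation at $u$ and $v$. Introduce the matrix
\begin{gather}\label{Y}
Y=\Lambda\begin{pmatrix}1&\mu_1\\ u&w_1+u\mu_1\end{pmatrix}
\begin{pmatrix}1&v\\ \mu_2&w_2+v\mu_2\end{pmatrix},\qquad
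\Lambda=\frac1k\sqrt{\frac{F(r)}{w_1w_2}}.
\end{gather}
The embedding function is
\begin{gather}
y^0=\tfrac12(Y_{11}+Y_{22}),\qquad y^1=\tfrac12(Y_{12}-Y_{21}),\nonumber\\
y^2=\tfrac12(Y_{11}-Y_{22}),\qquad y^3=\tfrac12(Y_{12}+Y_{21}),\nonumber\\
y^4=r\cos\theta,\qquad y^5=r\sin\theta\cos\varphi,\qquad y^6=r\sin\theta\sin\varphi,\label{emb}
\end{gather}
with the signature $(++-----)$. Note that
\begin{gather}\label{det}
(y^0)^2+(y^1)^2-(y^2)^2-(y^3)^2=\det Y=F/k^2.
\end{gather}

We now verify \eqref{ind} on a block. Write $Y=R\,G(u)G(v)^T$, where
\begin{gather*}
R=\frac{\sqrt{|F|}}{k},\qquad
G(x)=\frac{1}{\sqrt{|w|}}\begin{pmatrix}1&\mu\\ x&w+x\mu\end{pmatrix}.
\end{gather*}
Differentiation and \eqref{adm} give
\begin{gather*}
\det G=\sgn w,\qquad w\,G'=G\begin{pmatrix}0&\sigma\\1&0\end{pmatrix}.
\end{gather*}
With $\dd\alpha=\dd u/w_1$ and $\dd\beta=\dd v/w_2$, it follows that
\begin{gather*}
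\dd Y=G(u)\begin{pmatrix}\dd R&R(\sigma_1\dd\alpha+\dd\beta)\\ R(\dd\alpha+\sigma_2\dd\beta)&\dd R\end{pmatrix}G(v)^T.
\end{gather*}
By \eqref{coord}, $\dd\alpha+\sigma_2\dd\beta=\dd\rho+k\,\dd t$ and $\sigma_1\dd\alpha+\dd\beta=\dd\rho-k\,\dd t$. The metric induced by $y^0,\dots,y^3$ is therefore
\begin{align*}
\det\dd Y&=\sgn F\,\big[\dd R^2-R^2(\dd\rho^2-k^2\dd t^2)\big]\\
&=F\,\dd t^2+\frac{F'^2/4-S^2}{k^2F}\,\dd r^2
=F\,\dd t^2-\frac{\dd r^2}{F}+\dd r^2.
\end{align*}
The components $y^4,y^5,y^6$ contribute $-\dd r^2-r^2(\dd\theta^2+\sin^2\theta\,\dd\varphi^2)$, and the sum is \eqref{rn}.

Thus \eqref{emb} is isometric on every block, for any $w$ satisfying \eqref{adm}. The only factors in it that can be singular on the integer lines are $r$ and $\Lambda$. We will choose $w$ so that both extend analytically across the horizons, with $\Lambda>0$.

\subsection{Absence of self-intersections}\label{s32}

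Put $D=1+\mu_1\mu_2$. By \eqref{adm} and periodicity, $D$ is bounded below by a positive constant. From \eqref{Y} we have $Y_{11}=\Lambda D>0$ and
\begin{gather}\label{Phi}
\left(\frac{Y_{21}}{Y_{11}},\frac{Y_{12}}{Y_{11}}\right)=\Phi(u,v),\qquad
\Phi(u,v)=\left(u+\frac{w_1\mu_2}{D},\ v+\frac{w_2\mu_1}{D}\right).
\end{gather}
The map $\Phi$ is analytic on the whole plane. Using $w'=-2\mu$ and $w\mu'=\sigma-\mu^2$, one finds
\begin{gather*}
\dd\Phi=\frac1{D^2}\begin{pmatrix}1-\sigma_1\mu_2^2&w_1\mu_2'\\ w_2\mu_1'&1-\sigma_2\mu_1^2\end{pmatrix},\qquad
\det\dd\Phi=\frac{(1-\sigma_1\sigma_2)(1-\mu_1^2\mu_2^2)}{D^4}>0.
\end{gather*}
Since $\Phi$ differs from the identity by a bounded map, it is proper. A proper local diffeomorphism of the plane is a covering, and hence a diffeomorphism.

So $(u,v)$ is recovered analytically from $y^0,\dots,y^3$, and the point of $S^2$ is recovered from $y^4,y^5,y^6$. Thus, on any domain where $r$ and $\Lambda$ are analytic and positive, \eqref{emb} has an analytic left inverse and is an embedding.

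\subsection{Non-extremal black hole}\label{s33}

\paragraph{The function $w$.} Let $q<m$. Since $S(r_\pm)^2=k^2+\kappa_\pm^2$, the numbers
\begin{gather*}
\lambda_\pm=\frac{\kappa_\pm}{k+S(r_\pm)},\qquad j_\pm=\frac{S(r_\pm)}{\kappa_\pm}
\end{gather*}
satisfy $-1<\lambda_-<0<\lambda_+<1$ and
\begin{gather}\label{res}
\frac{1+\lambda_\pm^2}{2\lambda_\pm}=j_\pm,\qquad \frac{1-\lambda_\pm^2}{2\lambda_\pm}=\frac{k}{\kappa_\pm}.
\end{gather}
We need an odd function $w$ of period 2 that obeys \eqref{adm} and has $w'(0)=2\lambda_+$, $w'(1)=2\lambda_-$. Let $\lambda=\max|\lambda_\pm|$ and put
\begin{gather*}
\hat\mu(s)=-\lambda_+\cos^2\frac s2-\lambda_-\sin^2\frac s2,\qquad
H(s)=\frac{\cos^2(s/2)}{2\lambda_+}+\frac{\sin^2(s/2)}{2|\lambda_-|}+\frac{\sin^2s}{1-\lambda^2},\\
T(s)=-\int\frac{2\hat\mu H+\cos s}{\sin s}\,\dd s.
\end{gather*}
The numerator is a cubic polynomial in $\cos s$ that vanishes at $\cos s=\pm1$. Hence $T$ is a quadratic polynomial in $\cos s$. Define $w(x)$ parametrically by
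\begin{gather}\label{wne}
w=e^{T(s)}\sin s,\qquad x=\int_0^sH(s')\,e^{T(s')}\,\dd s',
\end{gather}
and fix the constant in $T$ by $x(\pi)=1$.

As $H>0$, the function $x(s)$ is an odd analytic diffeomorphism of $\R$ with $x(s+2\pi)=x(s)+2$. So $w$ is analytic, odd and of period 2, and its zeros are the integers. Moreover $\dd w/\dd s=-2\hat\mu He^T$, which gives
\begin{gather*}
\mu=\hat\mu,\qquad \sigma=\hat\mu^2+\frac{(\lambda_+-\lambda_-)\sin^2s}{2H}.
\end{gather*}
Hence $|\mu|\le\lambda$ and $0\le\sigma<\lambda^2+(1-\lambda^2)=1$. The slopes at $x=0$ and $x=1$ are the required ones.

\paragraph{Extension across the horizons.} Choose $A$ and $B$ even and of period 2. Choose the constants in $\rho$ so that $2\rho-j_\pm\ln|r-r_\pm|$ is analytic near $r_\pm$. Consider the squares
\begin{gather*}
Q_n=\{|u-n|<1,\ |v+n|<1\},\qquad n\in\mathbb Z.
\end{gather*}
Each consists of four blocks and two crossing segments, and $Q_n\cap Q_{n+1}$ is one block. To the two blocks of $Q_n$ with $w_1w_2<0$ we assign the interval $(r_-,r_+)$. To the other two we assign $(r_+,\infty)$ if $n$ is even and $(0,r_-)$ if $n$ is odd.

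Fix $n$. Let $(r_0,\kappa,j,J)$ stand for $(r_+,\kappa_+,j_+,(r_-,\infty))$ if $n$ is even, and for $(r_-,\kappa_-,j_-,(0,r_+))$ if $n$ is odd. By \eqref{res}, the functions $A-j\ln|x-n|$ and $B-(k/\kappa)\ln|x-n|$ are analytic on $(n-1,n+1)$. The same holds with $-n$ in place of $n$. Therefore
\begin{gather*}
X(x)=\sgn w\;e^{A/j},\qquad E(r)=\sgn F\;e^{2\rho/j}
\end{gather*}
are analytic on these intervals and on $J$ respectively, with simple zeros at $x=\pm n$ and $r=r_0$. They have nonzero derivatives, because $X'/X=(1+\sigma)/(jw)$ and $E'/E=2S/(jF)$. Since $j_+$ and $j_-$ have opposite signs, $|X|$ and $|E|$ tend to infinity at both ends of their intervals. So both are diffeomorphisms onto $\R$.

On $Q_n$ the first equation in \eqref{coord} now reads $E(r)=X(u)X(v)$. It defines an analytic function $r$ on all of $Q_n$. Furthermore
\begin{gather}\label{Lam}
k^2\Lambda^2=\frac{F(r)}{E(r)}\cdot\frac{X(u)}{w(u)}\cdot\frac{X(v)}{w(v)}
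\end{gather}
is a product of three positive analytic functions. Thus \eqref{emb} is analytic on $Q_n\times S^2$.

\paragraph{Area covered.} Let $r_*=\int\dd r/F$, with constants chosen so that $K(r)=\sgn F\,e^{2\kappa r_*}$ is analytic at $r_0$. The Kruskal chart of the horizon $r_0$ is the set $UV\in K(J)$, with
\begin{gather*}
UV=K(r),\qquad |U/V|=e^{2\kappa t}.
\end{gather*}
The function $b=\kappa B/k-A/j$ is analytic near $\pm n$, because the logarithms cancel. By \eqref{coord}, the Kruskal coordinates on $Q_n$ are
\begin{gather*}
U=X(u)\,e^{(b(u)-b(v))/2}\sqrt{K/E},\qquad V=X(v)\,e^{(b(v)-b(u))/2}\sqrt{K/E},
\end{gather*}
and they are analytic there. By Section~\ref{s31} they map the four blocks diffeomorphically onto the four open quadrants of the chart.

On the segment $v=-n$ we have $V=0$, $\partial_uV=0$ and $\partial_vV\ne0$. On this segment $U$ is a positive multiple of $\sgn w\,\exp\frac12(A/j+\kappa B/k)$. Since $j$ and $\kappa$ have the same sign, this function runs over $\R$ with nonzero derivative, just as $X$ does. The segment $u=n$ is treated in the same way. Hence $(U,V)$ is an analytic diffeomorphism of $Q_n$ onto the full Kruskal chart.

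Consecutive charts are glued along a region $r_-<r<r_+$ by identifying points with equal $(t,r)$. This is the definition of the maximal extension, so $\Sigma=\bigcup_nQ_n$. Equation \eqref{ind} holds on the horizons by continuity. Thus, by Section~\ref{s32}, \eqref{emb} is an analytic isometric embedding of all of $M$.

\subsection{Extremal black hole}\label{s34}

For $q=m$ we have $F=(1-m/r)^2$, $k=2/m$ and $S=k+O\big((r-m)^2\big)$. We can therefore choose the constants in $\rho$ and $r_*$ so that $\rho-kr_*$ is analytic at $r=m$ and
\begin{gather*}
2\rho=-\frac{4m}{r-m}+8\ln|r-m|+\rho_0(r),
\end{gather*}
with $\rho_0$ analytic. Take
\begin{gather}\label{wex}
w(x)=\frac{\sin^2\pi x}{L+4\pi\sin2\pi x}.
\end{gather}
As $w$, $w'$ and $w''$ are uniformly $O(1/L)$, conditions \eqref{adm} hold for any sufficiently large constant $L$.

The function $\sigma=w'^2/4-ww''/2$ vanishes at least to third order at the integers. So $C=\int(\sigma/w)\,\dd x$ is analytic on $\R$, and we take $B=A-2C$. We choose the constants in $A$ so that near each integer $n$
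\begin{gather*}
A(x)=-\frac{L}{\pi^2(x-n)}+8\ln|x-n|+A_n(x),
\end{gather*}
with $A_n$ analytic. Then $A(x+1)-A(x)$ is constant, so $A(u)+A(v)$ is invariant under the shift $(u,v)\mapsto(u+1,v-1)$. We use the blocks
\begin{gather*}
P_n^+=(n,n+1)\times(-n,1-n),\qquad P_n^-=(n-1,n)\times(-n,1-n),
\end{gather*}
with $r>m$ on $P_n^+$ and $r<m$ on $P_n^-$. We add the open edges that $P_n^+$ shares with $P_n^-$ and with $P_{n+1}^-$. On the remaining edges $r$ tends to $0$ or $\infty$.

Consider the edge $u=0$, $0<v<1$. Put $r=m+u\zeta$ in \eqref{coord} and multiply by $u$. The terms with $\ln|u|$ cancel, leaving
\begin{gather*}
\frac{L}{\pi^2}-\frac{4m}{\zeta}+u\big[8\ln\zeta+\rho_0(m+u\zeta)-A_0(u)-A(v)\big]=0.
\end{gather*}
The implicit function theorem gives an analytic solution near the edge, with $\zeta(0,v)=4\pi^2m/L>0$. Since $\rho$ is monotonic on each side of $m$, this solution agrees with $r$ on both blocks. So $r$ is analytic across the edge. So is $\Lambda>0$, because
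\begin{gather*}
k^2\Lambda^2=\frac{\zeta^2}{r^2\,w(v)}\cdot\frac{u^2}{w(u)}.
\end{gather*}

It remains to identify the manifold. From \eqref{coord},
\begin{gather*}
2k(t-r_*)=-2C(u)-A(v)-B(v)+2(\rho-kr_*),
\end{gather*}
which is analytic across the edge. On the edge $\partial_ur\ne0$ and $\partial_vr=0$, while $t-r_*$ runs over $\R$ with $\partial_v(t-r_*)=-1/(kw(v))\ne0$. Hence $(t-r_*,r)$ maps the union of $P_0^-$, $P_0^+$ and their common edge diffeomorphically onto a full outgoing Eddington--Finkelstein chart.

The other edges with integer $u$ are obtained by the shift. For the edges with integer $v$ we exchange $u$ and $v$, which changes the sign of $t$ and gives ingoing charts. The resulting alternating chain is the maximal extension. Thus \eqref{emb} is an analytic isometric embedding of all of $M$ in the extremal case too.

\subsection{Closedness of the surface}\label{s35}

To prove properness, consider a subset of $M$ on which $y$ is bounded. On it $r$ is bounded, and so is $F$ by \eqref{det}. Hence $\varepsilon\le r\le1/\varepsilon$ for some $\varepsilon>0$. Also $\Lambda=Y_{11}/D$ is bounded above.

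Let $q<m$. A point with $r\ge m$ lies in some $Q_n$ with $n$ even, and a point with $r\le m$ lies in some $Q_n$ with $n$ odd. In both cases $r$ is confined to a compact part of $J$, so the first factor in \eqref{Lam} is bounded below by a positive constant. The function $X/w=e^{A/j}/|w|$ is positive, continuous and tends to infinity at the ends of its interval. Therefore $\Lambda$ is bounded away from zero, and $(u-n,v+n)$ stays in a compact subset of $(-1,1)^2$.

Let $q=m$. Both $r$ and $\Lambda$ are invariant under the shift, so we may move each point to $P_0^\pm$ or to one of their horizon edges. The expansions of Section~\ref{s34} give $F\ge c_1/(1+\rho^2)$ for $\varepsilon\le r\le1/\varepsilon$, and $w\le c_2/(1+A^2)$ on $(-1,1)$. Here and below the $c_i$ are positive constants. Then
\begin{gather*}
\Lambda^2\ge c_3\,\frac{(1+A(u)^2)(1+A(v)^2)}{1+(A(u)+A(v))^2}\ge\frac{c_3}{4}\big(1+\min\{A(u)^2,A(v)^2\}\big).
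\end{gather*}
The resulting bound extends to the horizon edges by continuity. So $\Lambda$ is bounded away from zero, and the shifted points avoid a neighbourhood of the vertices of the blocks. They cannot accumulate on the edges where $r\to0$ or $r\to\infty$ either. Hence they lie in a compact subset of $\Sigma$.

In both cases $Y_{11}$ is bounded away from zero. By \eqref{Phi}, $u$ and $v$ are then bounded, so only finitely many $n$ occur. Thus the subset is relatively compact in $M$. The embedding is proper and its image is closed, which completes the proof of Theorem~1.

\section{Restrictions on the ambient space}\label{s4}

\subsection{Number of timelike directions}\label{s41}

If $n_+=1$, the length of a causal curve in $M$ cannot exceed the ambient interval between its endpoints. The Lorentzian distance in $M$ must then be finite, as observed by M\"uller and S\'anchez \cite{muller}. This fails near the RN singularity.

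Indeed, take $r_1$ with $F>0$ on $(0,r_1]$, and take $t_1>1+\int_0^{r_1}\dd r/F$. Join the points $(-t_1,r_1)$ and $(t_1,r_1)$ by an ingoing radial light ray, a static segment at $r=\varepsilon$ and an outgoing radial light ray. The length of this curve is at least $2\sqrt{F(\varepsilon)}$, which is unbounded as $\varepsilon\to0$. Thus every $C^1$ isometric immersion of $M$ has $n_+\ge2$.

\subsection{Non-analyticity of $t$-symmetric embeddings}\label{s42}

Let $y$ be as in Theorem~2, and let $\Omega$ generate the linear part of $\Gamma_\tau$. It is antisymmetric with respect to the ambient scalar product $\langle\,,\rangle$. In a Kruskal chart, $\phi_\tau(U,V)=(e^{\kappa\tau}U,e^{-\kappa\tau}V)$. Differentiating $y\circ\phi_\tau=\Gamma_\tau\circ y$ at a point of the bifurcation sphere $U=V=0$, we obtain
\begin{gather}\label{eig}
\Omega\,\partial_Uy=\kappa\,\partial_Uy,\qquad \Omega\,\partial_Vy=-\kappa\,\partial_Vy.
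\end{gather}

Choose a point $p$ on an outer bifurcation sphere and put the ambient origin at $y(p)$, so that $\Gamma_\tau=e^{\tau\Omega}$. The function $\chi=\langle\partial_Vy(p),y\rangle$ on $M$ satisfies $\chi\circ\phi_\tau=e^{\kappa_+\tau}\chi$. It is not identically zero, since $\partial_U\chi(p)=g(\partial_U,\partial_V)\ne0$.

Suppose that $y$ is analytic, and expand $\chi$ in the Kruskal coordinates of an inner bifurcation sphere. A monomial $U^iV^l$ can occur only if $(i-l)\kappa_-=\kappa_+$. By \eqref{kap} this is impossible. So $\chi$ vanishes on an open set, and hence on all of $M$, which is a contradiction. Thus $y$ is not analytic.

\subsection{Dimension of $t$-symmetric embeddings}\label{s43}

By \eqref{eig}, $\Omega$ has the four distinct eigenvalues $\pm\kappa_+$, $\pm\kappa_-$. Let $W$ be the generalized kernel of $\Omega$. By antisymmetry, $W$ is nondegenerate and the nonzero eigenvalues come in opposite pairs. The image of a bifurcation sphere is fixed by $\Gamma_\tau$, so it lies in a translate of $\ker\Omega$. A sphere cannot be immersed in a plane, so $\dim W\ge3$.

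Assume $N\le8$. Then the four eigenvalues above are simple, there are no other nonzero ones, and $\dim W=N-4$. At a point of a bifurcation sphere let $e_1,e_2$ be an orthonormal basis of its tangent plane, and let $\mathcal N$ be their orthogonal complement in $W$. The space $\mathcal N$ has dimension $N-6\le2$. Its signature is the same at all points of all bifurcation spheres.

The second fundamental form $\II$ is equivariant. Thus $\II(\partial_U,e_i)$ lies in the eigenspace for $\kappa$, which is spanned by $\partial_Uy$. Being normal, it is zero. Likewise $\II(\partial_V,e_i)=0$. The vectors $\II(\partial_U,\partial_U)$ and $\II(\partial_V,\partial_V)$ vanish unless $2\kappa$ is an eigenvalue. When it is not,
\begin{gather*}
\II=g\,\nu\ \text{ on the $(U,V)$ plane},\qquad \II(e_i,e_l)=-h_{il},\qquad \nu,\,h_{il}\in\mathcal N.
\end{gather*}
The sectional curvatures of \eqref{rn} are $F''/2$ for the radial plane, $F'/(2r)$ for the mixed planes and $(F-1)/r^2$ for the angular plane. At $F=0$ the Gauss equations therefore give
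\begin{gather*}
\langle\nu,\nu\rangle=\frac{F''}{2},\qquad \langle\nu,h_{il}\rangle=\frac{F'}{2r}\delta_{il},\qquad
\langle h_{11},h_{22}\rangle-\langle h_{12},h_{12}\rangle=-\frac1{r^2}.
\end{gather*}
If $F''\ne0$, write $h_{il}=\frac{F'}{rF''}\delta_{il}\,\nu+f_{il}$ with $f_{il}\perp\nu$. Then
\begin{gather}\label{gauss}
\langle f_{11},f_{22}\rangle-\langle f_{12},f_{12}\rangle=-\frac{2F''+F'^2}{2r^2F''}.
\end{gather}

At an inner sphere $2\kappa_-$ is not an eigenvalue, by \eqref{kap}, and
\begin{gather*}
F''(r_-)=(4r_+-2r_-)/r_-^3>0.
\end{gather*}
So $\nu$ is timelike, and $f\ne0$ by \eqref{gauss}. Hence $\dim\mathcal N=2$ and $N=8$. This proves that $N\ge8$ in all cases. It also shows that for $N=8$ the space $\mathcal N$ contains a timelike direction.

Now let $q^2<\frac{\sqrt3}{2}m^2$, which is equivalent to $r_+/r_->1+2/\sqrt3$, and suppose $N=8$. Then $|\kappa_-|>4\kappa_+$, so $2\kappa_+$ is not an eigenvalue. At an outer sphere
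\begin{gather*}
F''=\frac{4r_--2r_+}{r_+^3}<0,\qquad 2F''+F'^2=\frac{r_-^2+6r_+r_--3r_+^2}{r_+^4}<0.
\end{gather*}
So $\nu$ is spacelike, and its orthogonal complement in $\mathcal N$ is a timelike line. The sphere is simply connected, so these lines are spanned by a continuous unit field $\nu_1$. Write $f=\hat f\,\nu_1$, where $\hat f$ is a real symmetric form on the sphere.

By \eqref{gauss}, $\det\hat f<0$ everywhere. The eigendirection of $\hat f$ with positive eigenvalue is then a continuous line field on $S^2$, and no such field exists. Thus $N\ge9$ in this range of charges, and Theorem~2 is proved.

\begin{thebibliography}{99}
\bibitem{clarke} C.J.S.~Clarke, Proc. Roy. Soc. London A {\bf 314} (1970), 417.
\bibitem{greene} R.E.~Greene, Mem. Amer. Math. Soc. {\bf 97} (1970).
\bibitem{frons} C.~Fronsdal, Phys. Rev. {\bf 116} (1959), 778.
\bibitem{graves} J.C.~Graves, D.R.~Brill, Phys. Rev. {\bf 120} (1960), 1507.
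\bibitem{carter} B.~Carter, Phys. Lett. {\bf 21} (1966), 423.
\bibitem{pandey} S.N.~Pandey, I.D.~Kansal, Proc. Cambridge Philos. Soc. {\bf 66} (1969), 153.
\bibitem{ps} S.A.~Paston, A.A.~Sheykin, {\it Global embedding of the Reissner--Nordstr\"om metric in the flat ambient space}, SIGMA {\bf 10} (2014), 003, arXiv:1304.6550.
\bibitem{ep} A.T.~Eberlein, C.N.~Pope, {\it A global isometric embedding of the Reissner--Nordstr\"om metric into pseudo-Euclidean spacetime}, arXiv:2512.11554.
\bibitem{rosen1} J.~Rosen, Rev. Mod. Phys. {\bf 37} (1965), 204.
\bibitem{rosen2} J.~Rosen, Nuovo Cimento {\bf 38} (1965), 631.
\bibitem{plaz} J.~Plazowski, Acta Phys. Polon. B {\bf 4} (1973), 49.
\bibitem{ff} M.~Ferraris, M.~Francaviglia, Gen. Relativ. Gravit. {\bf 12} (1980), 791.
\bibitem{dl} S.~Deser, O.~Levin, Phys. Rev. D {\bf 59} (1999), 064004.
\bibitem{ps0} S.A.~Paston, A.A.~Sheykin, {\it Embeddings for Schwarzschild metric: classification and new results}, arXiv:1202.1204.
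\bibitem{ps2} A.A.~Sheykin, S.A.~Paston, {\it Classification of global minimal embeddings for nonrotating black holes}, arXiv:1512.08280.
\bibitem{ms} M.~Markov, A.~Sheykin, {\it Global isometric embedding of the Kerr spacetime and beyond}, arXiv:2610.24735.
\bibitem{dn} M.~Dajczer, K.~Nomizu, {\it On flat surfaces in $S^3_1$ and $H^3_1$}, in: Manifolds and Lie Groups, Birkh\"auser, 1981.
\bibitem{lmp} M.A.~Le\'on-Guzm\'an, P.~Mira, J.A.~Pastor, {\it The space of Lorentzian flat tori in anti-de Sitter 3-space}, arXiv:0905.3991.
\bibitem{ks} T.~Kl\"osch, T.~Strobl, {\it Explicit global coordinates for Schwarzschild and Reissner--Nordstr\"om}, arXiv:gr-qc/9507011.
\bibitem{muller} O.~M\"uller, M.~S\'anchez, {\it Lorentzian manifolds isometrically embeddable in $\mathbb L^N$}, arXiv:0812.4439.
\end{thebibliography}

\end{document}
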